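\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathfrak F}
\newcommand{\bS}{\mathbf S}
\newcommand{\sS}{\mathsf S}
\newcommand{\E}{\mathbb E}
\newcommand{\tomu}{\overset{\mu}{\longrightarrow}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[An exact criterion for the Functional Stable Limit Theorem]{An exact criterion for the Functional Stable Limit Theorem for Gibbs-Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Banach space valued observables over an ergodic Gibbs-Markov system, we show that a nondegenerate limit theorem implies its $\mathcal J_1$-functional version whenever the oscillation of the $n$th ergodic sum on cylinders of rank $n$, estimated term by term, is negligible in probability. We then determine exactly when attraction to an $\alpha$-stable law, $\alpha<2$, together with a bound $O(\psi)$ on the tail of the cylinderwise Lipschitz constant, guarantees the functional limit theorem. This is so if and only if the space has type $p$ for some $p>\alpha$ and $\int_t^{e^t}\psi(s)\,ds/s\to0$. In particular, a question of Kocheim, P\"uhringer and Zweim\"uller has a positive answer. We also treat observables with a polynomial modulus of continuity, and find the critical exponent for $\alpha>1$.
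\end{abstract}
\maketitle

\section{Introduction}

Let $T$ preserve a probability measure $\mu$ on $(X,\mathcal A)$, and let $f$ be an \emph{observable}, meaning a measurable map from $X$ to a separable real Banach space $\F$. Put $\bS_n(f):=\sum_{k=0}^{n-1}f\circ T^k$, and let $(Z_k)$ be an iid sequence with the law of $f$. Given constants $A_n\in\F$, $B_n>0$, and a nondegenerate (not a.s.\ constant) random vector $S$, we compare three statements. The first says that $f$ lies in the classical domain of attraction of $S$,
\begin{equation}
B_n^{-1}\Big(\sum_{k=0}^{n-1}Z_k-A_n\Big)\Longrightarrow S.\tag{IID}\label{IID}
\end{equation}
The second is the \emph{Stable Limit Theorem} for the dynamical system,
\begin{equation}
B_n^{-1}(\bS_n(f)-A_n)\overset{\mu}{\Longrightarrow}S.\tag{SLT}\label{SLT}
\end{equation}
The third is the \emph{Functional Stable Limit Theorem} for the partial sum processes $\sS^{[n]}_t:=B_n^{-1}\big(\bS_{\lfloor tn\rfloor}(f)-\frac{\lfloor tn\rfloor}{n}A_n\big)$,
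\begin{equation}
\sS^{[n]}\overset{\nu}{\Longrightarrow}\sS\quad\text{in }(\mathcal D([0,\infty),\F),\mathcal J_1)\text{ for all probabilities }\nu\ll\mu,\tag{FSLT}\label{FSLT}
\end{equation}
where $\sS$ is the L\'evy process with $\sS_1\overset d=S$.

Suppose that $T$ is a mixing Gibbs-Markov map and that $S$ is $\alpha$-stable with $\alpha<2$. Let $\vartheta_f(x)$ be the Lipschitz constant of $f$ on the cylinder containing $x$. For real $f$ with bounded $\vartheta_f$, Aaronson and Denker \cite{AD} showed that \eqref{IID} implies \eqref{SLT}. Gou\"ezel \cite{G} proved that the two are equivalent if $\int\vartheta_f^\eta\,d\mu<\infty$ for some $\eta>0$. Functional versions were obtained by Tyran-Kami\'nska \cite{T1,T2} for real observables constant on cylinders, and by Chevyrev, Friz, Korepanov and Melbourne \cite{CFKM} for a class of $\mathbb R^d$-valued observables with $\alpha\in(1,2)$. The latter authors also prove tightness of the $q$-variation. The work closest to ours is that of Kocheim, P\"uhringer and Zweim\"uller \cite[Theorem 2.1]{KPZ}. For $\F=\mathbb R^d$ and all $\alpha\in(0,2)$ they derive \eqref{FSLT} from \eqref{IID}, provided that
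\begin{equation}\label{KPZ}
\mu(\vartheta_f>t)=O(\mu(\|f\|>t)).
\end{equation}
They leave open whether Gou\"ezel's moment condition suffices \cite[Remark 2.1]{KPZ}.

We show that it does, and find the exact tail condition which replaces \eqref{KPZ}:
\begin{equation}\label{L}
\int_t^{e^t}\mu(\vartheta_f>s)\,\frac{ds}{s}\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
This is strictly weaker even than integrability of $\log^+\vartheta_f$. Under \eqref{L}, and for $B_n/\log n\to\infty$, statement \eqref{SLT} implies \eqref{FSLT} in every separable Banach space. All three statements are equivalent if $\F$ has type $p$ for some $p>\alpha$, as $\mathbb R^d$ and Hilbert space do. Conversely, there is a counterexample below \emph{every} tail which violates \eqref{L}, and in \emph{every} space without such a type (Theorem \ref{T3}).

The positive results come from Theorems \ref{T1} and \ref{T2}, which assume neither Lipschitz continuity, nor the Markov property, nor mixing. They also cover observables whose variations are not summable (Theorem \ref{T4}).

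As in \cite{KPZ}, we prove convergence of marginals and tightness, and our use of asymptotically invariant functions comes from \cite{KPZ,Z}. The maximal inequalities of \cite{KPZ} stop the sums in forward time. Since the sums are not adapted to the cylinders, this produces an error term at each of the $n$ possible stopping positions. We run Ottaviani's argument backwards in time, where the sums are adapted, and the factor $n$ disappears. Tightness then follows from exit times in the spirit of Aldous \cite{Al}. Counting exits to bound the variation is a classical device, see \cite{M}. Small values of $f$ are handled by an induction on scales. For Banach space valued sequences which are themselves $\phi$-mixing (as happens for observables constant on cylinders of a mixing Gibbs-Markov map), related limit theorems and invariance principles are due to Philipp \cite{P} and Samur \cite{S1,S2}.

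\section{Background and Main results}

\noindent\textbf{Systems.} Let $\xi$ be a countable measurable partition of $X$. The elements of $\xi_n:=\bigvee_{k=0}^{n-1}T^{-k}\xi$ are the \emph{cylinders of rank} $n$, and $\xi_n(x)$ is the one containing $x$. Cylinders of measure zero are ignored. We call $(X,\mathcal A,\mu,T,\xi)$ \emph{admissible} if $T$ is ergodic and probability preserving, and there is some $K\geq1$ with
\begin{equation}\label{Q}
\mu(Z\cap T^{-n}E)\le K\mu(Z)\mu(E)\quad\text{for }n\ge1,\ Z\in\xi_n,\ E\in\mathcal A.
\end{equation}
Gibbs-Markov systems are defined as in \cite[Section 2]{KPZ} and always preserve a probability. Bounded distortion and big images give \eqref{Q}, see \cite[(3.1)]{KPZ}, so every ergodic Gibbs-Markov system is admissible. Bernoulli shifts on countable alphabets are mixing Gibbs-Markov systems. We need no other facts about this class.

\head{Regularity of observables.} Let $s(x,y):=\inf\{n\ge1:\xi_n(x)\ne\xi_n(y)\}$ and fix $\theta\in(0,1)$. Then $\vartheta_f(x)$ is the least Lipschitz constant of $f$ on $\xi_1(x)$ for $d_\theta:=\theta^{s}$. For an arbitrary observable set
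\[
\omega_{f,n}(x):=\sum_{k=0}^{n-1}\operatorname{diam}f\big(\xi_{n-k}(T^kx)\big)\in[0,\infty].
\]
This $\xi_n$-measurable function bounds $\sum_{k<n}\|f(T^ky)-f(T^kz)\|$ for all $y,z\in\xi_n(x)$. Since $\omega_{f,m}\circ T^{n-m}\le\omega_{f,n}$, we have
\begin{equation}\label{mono}
\mu(\omega_{f,m}>t)\le\mu(\omega_{f,n}>t)\quad\text{for }m\le n.
\end{equation}
Our general regularity assumption is that, with $\tomu$ denoting convergence in measure,
\begin{equation}\label{O}
B_n\to\infty\quad\text{and}\quad\omega_{f,n}/B_n\tomu0.
\end{equation}
By \eqref{mono} it forces each $\omega_{f,m}$ to be finite a.e.

\head{Random vectors.} A nondegenerate $S$ is \emph{stable} if every finite sum of independent copies of $S$ has the law of some $bS+c$ with $b>0$, $c\in\F$. There is then an index $\alpha\in(0,2]$ such that, for independent copies $S',S''$ and $u,v\ge0$, the law of $uS'+vS''$ is a translate of that of $(u^\alpha+v^\alpha)^{1/\alpha}S$.

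We use \emph{convergence of types}: if $Y_n\Rightarrow Y$ and $b_nY_n+c_n\Rightarrow Y'$, with $b_n>0$ and $Y,Y'$ nondegenerate, then $b_n\to b>0$, $c_n\to c$ and $Y'\overset d=bY+c$. (For $b_n$, apply the scalar theorem to a functional which is nondegenerate for both limits. Then $(c_n)$ is relatively compact by tightness, and has only one possible limit point.)

The space $\F$ has \emph{type} $p\in[1,2]$ if $\E\|\sum V_i\|^p\le C\sum\E\|V_i\|^p$ for all finite families of independent centered random vectors, see \cite[Chapter 9]{LT}. Every space has type $1$, and $L_r$ has type $r\wedge2$ for $1\le r<\infty$.

We write $d_{BL}(V,W)$ for the supremum of $|\E\Phi(V)-\E\Phi(W)|$ over $1$-Lipschitz functions with $|\Phi|\le1$. This metrizes weak convergence, and is unchanged by a common translation. Products $\F^r$ carry the sum of the norms.

\head{Skorohod space.} For a path $\mathsf x$ let $w'(\mathsf x,\delta,s)$ be the infimum of $\max_i\operatorname{diam}\mathsf x([t_{i-1},t_i))$ over all $0=t_0<\dots<t_{r-1}<s\le t_r$ with $t_i-t_{i-1}>\delta$. By \cite[Chapter 3, Corollary 7.4 and Theorem 7.8]{EK}, we have $\sS^{[n]}\Rightarrow\sS$ in $(\mathcal D([0,\infty),\F),\mathcal J_1)$ under $\nu$ if the finite-dimensional marginals at rational times converge and
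\begin{equation}\label{wp}
\lim_{\delta\searrow0}\limsup_{n\to\infty}\nu\big(w'(\sS^{[n]},\delta,s)>\varepsilon\big)=0\quad\text{for all }\varepsilon,s>0.
\end{equation}
The \emph{$q$-variation} of $\mathsf x$ is $\sup(\sum_i\|\mathsf x_{t_i}-\mathsf x_{t_{i-1}}\|^q)^{1/q}$, taken over finite partitions of $[0,1]$.

\head{The general results.} The first theorem assumes nothing about the space or the law of $f$, and includes Gaussian limits.

\begin{theorem}[\textbf{SLT implies $\mathcal J_1$-FSLT}]\label{T1}
Let $f:X\to\F$ be an observable over an admissible system. Assume \eqref{O}, and \eqref{SLT} for some nondegenerate $S$. Then $S$ is stable of some index $\alpha\in(0,2]$, the sequence $(B_n)$ is regularly varying of index $1/\alpha$, and \eqref{FSLT} holds. Moreover, for every $q>1\vee\alpha$, the $q$-variations of the $\sS^{[n]}$ are bounded in probability.
\end{theorem}

\begin{theorem}[\textbf{Dynamical versus iid sums}]\label{T2}
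Let $f:X\to\F$ be an observable over an admissible system, and assume \eqref{O}. Let $S$ be nondegenerate and $\alpha$-stable, $\alpha\in(0,2)$, and suppose that $\F$ has type $p$ for some $p>\alpha$. Then \eqref{IID}, \eqref{SLT} and \eqref{FSLT} are equivalent.
\end{theorem}

\head{Special case: locally Lipschitz observables.} Here the answer is complete.

\begin{theorem}[\textbf{Exact criterion for Gibbs-Markov maps}]\label{T3}
Fix $\F\ne\{0\}$, $\alpha\in(0,2)$, and a non-increasing $\psi:[1,\infty)\to(0,1]$ tending to $0$. Consider all mixing Gibbs-Markov systems, all observables $f:X\to\F$ with $\mu(\vartheta_f>t)=O(\psi(t))$, all nondegenerate $\alpha$-stable $S$, and all $(A_n,B_n)$ with $B_n/\log n\to\infty$.

\textbf{a)} The implication \eqref{SLT} $\Rightarrow$ \eqref{FSLT} holds throughout this class iff
\begin{equation}\label{Lpsi}
\int_t^{e^t}\psi(s)\,\frac{ds}s\longrightarrow0\quad\text{as }t\to\infty.
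\end{equation}

\textbf{b)} The implication \eqref{IID} $\Rightarrow$ \eqref{FSLT} holds throughout this class iff \eqref{Lpsi} holds and $\F$ has type $p$ for some $p>\alpha$. In this case all three statements are equivalent.

The same is true with ``ergodic'' in place of ``mixing''.
\end{theorem}

\begin{remark}
Under \eqref{IID} the growth condition on $B_n$ is automatic. Condition \eqref{KPZ} then implies Gou\"ezel's moment condition, which implies $\log^+\vartheta_f\in L_1(\mu)$, which implies \eqref{L}. The last implication is strict. Indeed, let $t_1:=1$, $t_{i+1}:=e^{t_i}$, and $\psi:=1/(it_i)$ on $[t_i,t_{i+1})$. Then $\int_{t_i}^{t_{i+1}}\psi(s)\,ds/s\sim1/i$, so \eqref{Lpsi} holds although $\int_1^\infty\psi(s)\,ds/s=\infty$.
\end{remark}

\head{Special case: polynomial moduli.} One can also keep the tail condition \eqref{KPZ} and give up the exponential metric.

\begin{theorem}[\textbf{Observables with non-summable variations}]\label{T4}
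Consider an admissible system, $\alpha\in(0,2)$, and a space $\F$ of type $p>\alpha$. Let $f$ satisfy \eqref{IID} with a nondegenerate $\alpha$-stable limit. Suppose that
\[
\|f(x)-f(y)\|\le\vartheta(x)\,s(x,y)^{-\beta}\quad\text{for }y\in\xi_1(x),
\]
where $\vartheta$ is $\xi$-measurable and $\mu(\vartheta>t)=O(\mu(\|f\|>t))$. If $\beta>0\vee(1-1/\alpha)$, then \eqref{FSLT} holds. For $\alpha\in(1,2)$ and $\beta=1-1/\alpha$, even \eqref{SLT} can fail, with $\F=\mathbb R$, constant $\vartheta$, and $T$ a Bernoulli shift.
\end{theorem}

\begin{remark}
The sharpness assertions concern classes of observables. Condition \eqref{O} is not necessary for an individual $f$. For instance, it excludes observables which are unbounded on some cylinder, and these may or may not satisfy \eqref{FSLT}, see \cite{T2}.
\end{remark}

\section{Asymptotic Independence and Convergence of Marginals}

In Sections 3--5 the system is admissible.

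\head{Independence of consecutive blocks.} Let $\mathcal G_\delta$ be the set of measurable $G:X\to[-1,1]$ with $\int|G\circ T-G|\,d\mu\le\delta$. For $u\in L_1(\mu)$ define the seminorm
\[
|u|_\delta:=\sup_{G\in\mathcal G_\delta}\Big|\int uG\,d\mu-\int u\,d\mu\int G\,d\mu\Big|\le\min(2\|u\|_1,\|u\|_2).
\]
For $Z\in\xi_m$ let $u_Z$ be the density of the probability $E\mapsto\mu(Z\cap T^{-m}E)/\mu(Z)$. By \eqref{Q}, $0\le u_Z\le K$.

\begin{lemma}[\textbf{Changes of measure}]\label{Lchange}
As $\delta\searrow0$ we have $|u|_\delta\to0$ for each $u\in L_1(\mu)$, and
\[
\Delta(\delta):=\sup_{m\ge1}\sum_{Z\in\xi_m}\mu(Z)\,|u_Z|_\delta\longrightarrow0.
\]
\end{lemma}

\begin{proof}
\textbf{(i)} Let $\widehat T$ be the transfer operator. The seminorm vanishes on constants, and $|w-\widehat Tw|_\delta\le\delta\|w\|_\infty$ for bounded $w$. By ergodicity these functions span a dense subspace of $L_2(\mu)$, hence of $L_1(\mu)$. This gives the first assertion. By dominated convergence, each of the sums in $\Delta(\delta)$ tends to $0$.

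\textbf{(ii)} Put $e_m:=\sum_{Z\in\xi_m}\mu(Z)\|u_Z\|_2^2\le K$. For $l\le m$ and $Z\in\xi_m$ let $Z'\in\xi_l$ be given by $Z\subseteq T^{-(m-l)}Z'$. Invariance of $\mu$ gives $\sum_{Z:Z'=W}\mu(Z)=\mu(W)$ and $\sum_{Z:Z'=W}\mu(Z)u_Z=\mu(W)u_W$ for $W\in\xi_l$. Therefore
\[
\sum_{Z\in\xi_m}\mu(Z)\|u_Z-u_{Z'}\|_2^2=e_m-e_l.
\]
Thus $e_m$ increases to a finite limit $e_\infty$, and for $m\ge l$,
\[
\sum_{Z\in\xi_m}\mu(Z)|u_Z|_\delta\le\sum_{W\in\xi_l}\mu(W)|u_W|_\delta+(e_\infty-e_l)^{1/2}.
\]
Let $\delta\searrow0$ and then $l\to\infty$.
\end{proof}

\begin{lemma}[\textbf{Asymptotic independence}]\label{Lind}
Fix $r\geq1$. Let the observable $h$, the integers $k_i\ge1$, and the constants $b_i>0$, $c_i\in\F$, $1\le i\le r$, all depend on $n$. Assume that $\|h\|/b_i\tomu0$ and $\omega_{h,k_i}/b_i\tomu0$ as $n\to\infty$. Put
\[
V_i:=b_i^{-1}(\bS_{k_i}(h)-c_i)\circ T^{k_1+\dots+k_{i-1}},
\]
and let $V_1^*,\dots,V_r^*$ be independent with $V_i^*\overset d=V_i$. Then $d_{BL}((V_i)_{i\le r},(V_i^*)_{i\le r})\to0$.
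\end{lemma}

\begin{proof}
Write $(V_2,\dots,V_r)=W\circ T^{k_1}$. Each coordinate of $W\circ T-W$ is a difference of two terms of the form $h\circ T^j/b_i$, so $\delta_n:=\int2\wedge\|W\circ T-W\|\,d\mu\to0$. Define $V_1'$ by evaluating $V_1$ at one fixed point of each cylinder of rank $k_1$. Then $\|V_1-V_1'\|\le\omega_{h,k_1}/b_1\tomu0$.

If $\Phi$ is a test function for $d_{BL}$, then $\Phi(v,W)\in\mathcal G_{\delta_n}$ for every $v\in\F$. Moreover,
\[
\int\Phi(V_1',W\circ T^{k_1})\,d\mu=\sum_{Z\in\xi_{k_1}}\mu(Z)\int\Phi(V_1'(Z),W)\,u_Z\,d\mu.
\]
Replacing every $u_Z$ by $1$ changes this by at most $\Delta(\delta_n)\to0$, and makes the two arguments of $\Phi$ independent. The claim follows by induction on $r$.
\end{proof}

\head{The normalizing constants.} Under the assumptions of Theorem \ref{T1} we write $Y_n:=B_n^{-1}(\bS_n(f)-A_n)$ and $f_n:=f-A_n/n$, so that $\sS_t^{[n]}=B_n^{-1}\bS_{\lfloor tn\rfloor}(f_n)$.

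\begin{lemma}[\textbf{Control of $A_n$ and $B_n$}]\label{Lconst}
Under the assumptions of Theorem \ref{T1}, $S$ is stable of some index $\alpha$, and $(B_n)$ is regularly varying of index $1/\alpha$. For $0<\gamma<1\wedge(1/\alpha)$ there is some $C$ such that
\begin{equation}\label{AB}
B_k+\Big\|A_k-\frac knA_n\Big\|\le C\Big(\frac kn\Big)^\gamma B_n\quad\text{for }1\le k\le n.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{(i)} By Lemma \ref{Lind}, $B_n^{-1}(\bS_{rn}(f)-rA_n)$ converges in law to a sum of $r$ independent copies of $S$. Convergence of types shows that $S$ is stable, say of index $\alpha$, and that $\tau_n:=B_n^\alpha$ satisfies $\tau_{rn}\sim r\tau_n$. Since $B_n^{-1}(\bS_{n+1}(f)-A_n)\Rightarrow S$, we also have $\tau_{n+1}\sim\tau_n$. Hence $\tau_{\lfloor tn\rfloor}/\tau_n\to t$ for rational $t>0$.

If $k,l\to\infty$ in any manner, then $(Y_k,Y_l\circ T^k)$ converges to a pair of independent copies of $S$, again by Lemma \ref{Lind}. Along any subsequence on which $\tau_k/(\tau_k+\tau_l)$ converges, $(\tau_k+\tau_l)^{-1/\alpha}(\bS_{k+l}(f)-A_k-A_l)$ therefore converges to a translate of $S$. So $\tau_{k+l}\sim\tau_k+\tau_l\ge\tau_k$. Enclosing a real $t>0$ between rationals now gives $\tau_{\lfloor tn\rfloor}/\tau_n\to t$. This is regular variation. As $B_n/n^\gamma$ has positive index, $\max_{k\le n}B_k/k^\gamma\sim B_n/n^\gamma$ by \cite[Theorem 1.5.3]{BGT}, which bounds the first term in \eqref{AB}.

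\textbf{(ii)} Choose $M$ with $\mu(\|Y_k\|>M)<1/3$ for all $k$. Evaluate the identity
\[
A_{k+l}-A_k-A_l=B_kY_k+B_lY_l\circ T^k-B_{k+l}Y_{k+l}
\]
at a point where all three $Y$'s have norm at most $M$. For $D_k:=A_k-\frac knA_n$ we obtain
\[
\|D_{k+l}-D_k-D_l\|\le C'\Big(\frac{k+l}n\Big)^\gamma B_n\quad\text{for }k+l\le n,\qquad D_n=0.
\]
Let $M_0:=\max_{k\le n}\|D_k\|$. For $k\le n/2$, taking $l=k$ gives $\|D_k\|\le M_0/2+C'B_n$. For $n/2<k<n$, taking $l=n-k$ gives $\|D_k\|\le\|D_{n-k}\|+C'B_n$. Hence $M_0\le4C'B_n$. Taking $l=k$ once more, we see that $M_\gamma:=\max_{k\le n}(n/k)^\gamma\|D_k\|$ satisfies
\[
M_\gamma\le\max\big(2M_0,\ 2^{\gamma-1}(M_\gamma+C'B_n)\big).
\]
Since $\gamma<1$, this proves \eqref{AB}.
\end{proof}

\begin{proposition}[\textbf{Finite-dimensional marginals}]\label{Pfdd}
Under the assumptions of Theorem \ref{T1}, the marginals of $\sS^{[n]}$ at finitely many rational times converge to those of $\sS$ under every probability $\nu\ll\mu$.
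\end{proposition}

\begin{proof}
The case $k=1$ of \eqref{AB} gives $\|A_n\|=o(nB_n)$, so $f_n/B_n\tomu0$. Fix $r\ge1$ and put $k:=\lfloor n/r\rfloor$. For each fixed $i\geq0$,
\[
\sS^{[n]}_{(i+1)/r}-\sS^{[n]}_{i/r}-\Big(\frac{B_k}{B_n}Y_k\circ T^{ik}+d_n\Big)\tomu0,\qquad d_n:=\frac{A_k-\frac knA_n}{B_n}.
\]
By Lemma \ref{Lind}, any finite number of the $Y_k\circ T^{ik}$ converge jointly to independent copies of $S$. Summing over $i<r$ and using convergence of types, we see that $d_n\to d$, where the law of $r^{-1/\alpha}S+d$ is the infinitely divisible $r$th convolution root of the law of $S$. This is the law of $\sS_{1/r}$, which proves the claim for $\nu=\mu$.

If $G_n$ is a fixed bounded Lipschitz function of finitely many coordinates of $\sS^{[n]}$, then $G_n\circ T-G_n\tomu0$. Lemma \ref{Lchange} with $u=d\nu/d\mu$ gives $\int G_n\,d\nu-\int G_n\,d\mu\to0$.
\end{proof}

\section{A Backward Maximal Inequality and Tightness}

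\noindent\textbf{The maximal inequality.} Let $g$ be any observable, write $S_j:=\bS_j(g)$, and set
\[
\rho_m(\kappa):=K\max_{1\le j\le m}\mu(\|S_j\|+\omega_{g,j}>\kappa).
\]

\begin{lemma}[\textbf{Conditional maximal inequality}]\label{Lmax}
For $m\ge1$, $k\ge0$, $\kappa>0$ and $E\in T^{-k}\mathcal A$,
\[
\mu\Big(E\cap\Big\{\max_{0\vee(k-m)\le j\le k}\|S_k-S_j\|>2\kappa\Big\}\Big)\le2\rho_m(\kappa)\,\mu(E).
\]
\end{lemma}

\begin{proof}
By invariance of $\mu$ and monotonicity of $\rho_m$ in $m$, we may assume $k=m$. The union of those cylinders of rank $j$ which meet $\{\|S_j\|>\kappa\}$ lies in $\{\|S_j\|+\omega_{g,j}>\kappa\}$. So \eqref{Q} gives
\begin{equation}\label{cond}
\mu(F\cap\{\|S_j\|>\kappa\})\le\rho_m(\kappa)\mu(F)\quad\text{for }0\le j\le m,\ F\in T^{-j}\mathcal A.
\end{equation}
Let $E_j$ be the part of $E$ on which $j$ is the \emph{largest} index in $[0,m]$ with $\|S_m-S_j\|>2\kappa$. These sets are disjoint, and $E_j\in T^{-j}\mathcal A$. On $E_j$ we have $\|S_m\|>\kappa$ or $\|S_j\|>\kappa$. By \eqref{cond},
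\[
\mu\Big(\bigcup_jE_j\Big)\le\mu(E\cap\{\|S_m\|>\kappa\})+\sum_j\mu(E_j\cap\{\|S_j\|>\kappa\})\le2\rho_m(\kappa)\mu(E).\qedhere
\]
\end{proof}

\head{Backward exit times.} Fix $N\ge1$ and $\kappa>0$. Put $\sigma_0:=N$, and let $\sigma_{r+1}$ be the largest $j\in[0,\sigma_r)$ with $\|S_{\sigma_r}-S_j\|>2\kappa$, as long as there is one. Let $\sigma_R$ be the last of these times, $R=R(N,\kappa)\le N$. They cut $\{0,\dots,N\}$ into the \emph{blocks} $[0,\sigma_R]$ and $(\sigma_r,\sigma_{r-1}]$, $1\le r\le R$. On each block the values $S_j$ form a set of diameter at most $4\kappa$. Consequently,
\begin{equation}\label{count}
\#\{i:\|S_{j_i}-S_{j_{i-1}}\|>4\kappa\}\le R(N,\kappa)\quad\text{whenever }0\le j_0<j_1<\dots\le N.
\end{equation}
Let $R_m$ be the number of $r\in\{1,\dots,R\}$ with $\sigma_{r-1}-\sigma_r\le m$.

\begin{lemma}[\textbf{Number and spacing of exits}]\label{Lexit}
For $r,m\geq1$,

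\textbf{a)} $\mu(R\ge r)\le(2\rho_N(\kappa))^r$;

\textbf{b)} $\int R_m\,d\mu\le2\rho_m(\kappa)(1+\int R\,d\mu)$;

\textbf{c)} if $\rho_m(\kappa)\le1/4$, then $1+\int R\,d\mu\le2(1+N/m)$.
\end{lemma}

\begin{proof}
The event $\{R\ge r-1,\ \sigma_{r-1}=k\}$ belongs to $T^{-k}\mathcal A$. Apply Lemma \ref{Lmax} and sum over $k$ to get
\[
\mu(R\ge r,\ \sigma_{r-1}-\sigma_r\le m)\le2\rho_m(\kappa)\,\mu(R\ge r-1).
\]
Taking $m=N$ gives a), and summing over $r$ gives b). The gaps $\sigma_{r-1}-\sigma_r$ add up to at most $N$, so $R\le R_m+N/m$, and c) follows from b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
\textbf{(i)} We use the above with $g=f_n$, noting that $\omega_{f_n,j}=\omega_{f,j}$. Fix $\gamma$ as in Lemma \ref{Lconst}. For $j\le m\le n$, \eqref{AB} gives
\[
\|\bS_j(f_n)\|+\omega_{f,j}\le C(m/n)^\gamma B_n\,\big(1+\|Y_j\|+\omega_{f,j}/B_j\big).
\]
The last factor is bounded in probability, uniformly in $j\geq1$. Hence for each $\eta>0$ there is some $C_\eta$ with
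\begin{equation}\label{rho}
\rho_m\big(C_\eta(m/n)^\gamma B_n\big)\le\eta\quad\text{for }1\le m\le n.
\end{equation}

\textbf{(ii)} Fix $\varepsilon,s>0$, and take $\kappa:=\varepsilon B_n$, $N:=\lceil sn\rceil$ and $m:=\lceil\delta n\rceil$ with $\delta<s\wedge1$. By \eqref{rho}, $\limsup_n\rho_m(\kappa)\to0$ as $\delta\searrow0$. Lemma \ref{Lexit} c), used for one small $\delta$, shows that
\begin{equation}\label{ER}
\limsup_{n\to\infty}\int R(\lceil sn\rceil,\varepsilon B_n)\,d\mu<\infty.
\end{equation}
By Lemmas \ref{Lmax} and \ref{Lexit} b), outside a set of measure at most $2\rho_m(\kappa)(2+\int R\,d\mu)$ we have $R_m=0$ and $\operatorname{diam}\{S_0,\dots,S_m\}\le4\kappa$. There, every block except possibly $[0,\sigma_R]$ has more than $m$ elements. If $[0,\sigma_R]$ has at most $m$ elements, merge it with the next block. Since $\sigma_R+1\le m$, the diameter on the merged block is at most $8\kappa$.

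The blocks now correspond to half-open time intervals of length greater than $\delta$ which cover $[0,s]$. So $w'(\sS^{[n]},\delta,s)\le8\varepsilon$ off the exceptional set. This proves \eqref{wp} for $\mu$, and by absolute continuity for every $\nu\ll\mu$. With Proposition \ref{Pfdd} we obtain \eqref{FSLT}.

\textbf{(iii)} Given $q>1\vee\alpha$, choose $\gamma>1/q$ above. For $0\le i\le I:=\lfloor\log_2n\rfloor$ let $\kappa_i:=C_{1/4}2^{-i\gamma}B_n$. By \eqref{rho} and Lemma \ref{Lexit} c) with $m=\lfloor2^{-i}n\rfloor$, we have $\int R(n,\kappa_i)\,d\mu\le2^{i+3}$. Sort the increments of $(S_j)_{j\le n}$ along any partition by size. By \eqref{count}, the sum of the $q$th powers of their norms is at most
\[
n(4\kappa_I)^q+\sum_{i=1}^IR(n,\kappa_i)(4\kappa_{i-1})^q+R(n,\kappa_0)\big(2\max_{j\le n}\|S_j\|\big)^q.
\]
As $\gamma q>1$, the first two terms have expectation $O(B_n^q)$. The third, divided by $B_n^q$, is bounded in probability by \eqref{FSLT}.
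\end{proof}

\section{Comparison with iid sums and the concrete limit theorems}

\begin{proposition}[\textbf{Comparison of laws}]\label{Pcomp}
Let $\F$ have type $p>\alpha>0$, and let $(B_n)$ be regularly varying of index $1/\alpha$. Assume \eqref{O}, and that
\begin{equation}\label{tail}
n\,\mu(\|f\|>MB_n)=O(1)
\end{equation}
for some $M>0$. Then $d_{BL}\big(B_n^{-1}\bS_n(f),\,B_n^{-1}\sum_{k<n}Z_k\big)\to0$.
\end{proposition}

\begin{proof}
By regular variation, \eqref{tail} holds for every $M>0$. The radial retraction $\chi_b$ of $\F$ onto the closed ball of radius $b$ is $2$-Lipschitz. Define
\[
g_n:=f-\chi_{B_n}\circ f,\qquad h_n:=\chi_{B_n}\circ f-\int\chi_{B_n}\circ f\,d\mu.
\]
Then $\omega_{g_n,k}\le3\omega_{f,k}$, $\omega_{h_n,k}\le2\omega_{f,k}$, $\|h_n\|\le2B_n$, and $h_n/B_n\tomu0$. We first show that
\[
U_n:=B_n+\max_{k\le n}\int\|\bS_k(h_n)\|\,d\mu
\]
is $O(B_n)$. The constants $C_1,C_2,C_3$ below do not depend on $n$, $N$ or $r$.

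\textbf{(i)} Use Lemma \ref{Lexit} with $g=h_n$ and $\kappa=16KU_n$. By Markov's inequality and \eqref{mono},
\[
\rho_n(\kappa)\le\tfrac18+K\mu(\omega_{f,n}>B_n)\le\tfrac14
\]
for large $n$. Thus $\mu(R(k,\kappa)\ge j)\le2^{-j}$ for $k\le n$. Between consecutive exit times the sum changes by at most $2\kappa+2B_n$, so $\|\bS_k(h_n)\|\le(R(k,\kappa)+1)(2\kappa+2B_n)$. Hence, for large $n$,
\begin{equation}\label{L2}
\int\|\bS_k(h_n)\|^2\,d\mu\le C_1U_n^2\quad\text{for }k\le n.
\end{equation}

\textbf{(ii)} Fix $r\ge2$. Lemma \ref{Lind} applies to the centered vectors $V_i:=U_n^{-1}\bS_n(h_n)\circ T^{(i-1)n}$, $i\le r$. By \eqref{L2} they are bounded in $L_2$, so we may use it on the norm of a sum, by truncating that norm at a high level. Together with the type inequality this gives, for $j\le r$ and a constant $C$ independent of $r$,
\[
\int\Big\|\sum_{i\le j}V_i\Big\|\,d\mu\le\E\Big\|\sum_{i\le j}V_i^*\Big\|+o(1)\le Cr^{1/p}+o(1).
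\]
A sum of length $k\le rn$ consists of at most $r$ blocks of length $n$ and a shorter remainder, whose expected norm is at most $U_n$. Therefore
\begin{equation}\label{scale}
\max_{k\le rn}\int\|\bS_k(h_n)\|\,d\mu\le C_2r^{1/p}U_n\quad\text{for }n\ge n_0(r).
\end{equation}

\textbf{(iii)} From now on $N\to\infty$ and $n:=\lceil N/r\rceil$, so that $B_n/B_N\to r^{-1/\alpha}$. For large $N$ we have $\int\|h_N-h_n\|\,d\mu\le2B_N\mu(\|f\|>B_n)$. By \eqref{tail} and \eqref{scale},
\[
\frac{U_N}{B_N}\le2C_2r^{1/p-1/\alpha}\,\frac{U_n}{B_n}+C(r)\quad\text{for large }N.
\]
Since $p>\alpha$, one choice of $r$ makes the coefficient at most $1/2$. By induction, $U_N/B_N$ is bounded. Returning to \eqref{scale}, we find for \emph{every} $r\ge2$ that
\begin{equation}\label{small}
\limsup_{N\to\infty}B_N^{-1}\int\|\bS_N(h_n)\|\,d\mu\le C_3r^{1/p-1/\alpha}.
\end{equation}
A bound of the same form holds for a sum of $N$ independent copies of $h_n$. This follows from the type inequality, because splitting at the levels $B_{2^i}$ and using \eqref{tail} gives
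\[
\int(\|f\|\wedge B_n)^p\,d\mu=O\Big(\sum_{2^i\le2n}2^{-i}B_{2^i}^p\Big)=O(B_n^p/n).
\]
In the last step we used that $B_k^p/k$ is regularly varying of positive index.

\textbf{(iv)} It remains to compare the sums of $g_n$, for fixed $r$. Note that $g_n\ne0$ iff $\|f\|>B_n$. Fix $J\geq1$ and cut $[0,N)$ into $J$ intervals of lengths at most $\lceil N/J\rceil$. For such a length $k$ let $L:=\#\{j<k:g_n\circ T^j\ne0\}$.

For $1\le j<k$ let $F_j$ be the union of the cylinders of rank $j$ which meet $\bigcup_{i<j}\{g_n\circ T^i\ne0\}$. Then
\[
\mu(F_j)\le k\mu(\|f\|>B_n/2)+\mu(\omega_{f,N}>B_n/2)\le C(r)/J+o(1).
\]
Since $(L-1)^+\le\sum_j1_{F_j}1_{\{g_n\ne0\}}\circ T^j$, \eqref{Q} and \eqref{tail} yield $\int(L-1)^+d\mu\le C(r)J^{-2}+o(1)$, with a new $C(r)$. For every Borel set $D\subseteq\F\setminus\{0\}$,
\[
\Big|1_D(\bS_k(g_n))-\sum_{j<k}1_D(g_n\circ T^j)\Big|\le L1_{\{L\ge2\}}\le2(L-1)^+.
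\]
So $|\mu(\bS_k(g_n)\in D)-k\mu(g_n\in D)|\le2C(r)J^{-2}+o(1)$, uniformly in $D$. The same estimate holds for independent copies of $g_n$, where $\E(L-1)^+\le(k\mu(g_n\ne0))^2$.

The dynamical and the independent sum over one interval are thus at total variation distance $O(J^{-2})+o(1)$. By Lemma \ref{Lind}, the $J$ dynamical sums, divided by $B_N$, are asymptotically independent. Hence $B_N^{-1}\bS_N(g_n)$ and its iid counterpart are at $d_{BL}$-distance $O(1/J)+o(1)$. As $J$ is arbitrary, this distance tends to $0$.

Finally, $f-g_n-h_n$ is constant. By \eqref{small} and its iid version, the upper limit of the distance in the proposition is $O(r^{1/p-1/\alpha})$. Let $r\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Theorem \ref{T1} and evaluation at $t=1$ show that \eqref{SLT} and \eqref{FSLT} are equivalent. It suffices to check that each of \eqref{SLT} and \eqref{IID} implies the assumptions of Proposition \ref{Pcomp}.

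Under \eqref{SLT}, regular variation comes from Lemma \ref{Lconst}. By \eqref{count} and \eqref{ER}, $n\mu(\|f_n\|>4B_n)\le\int R(n,B_n)\,d\mu=O(1)$. This gives \eqref{tail}, since $\|A_n\|=o(nB_n)$.

Under \eqref{IID}, regular variation follows from the scalar theory, applied to a nondegenerate functional of $S$. Let $(Z_k')$ be an independent copy of $(Z_k)$. For large $M$, L\'evy's inequality \cite[Proposition 2.3]{LT} gives
\[
\Pr\Big[\max_{k<n}\|Z_k-Z_k'\|>MB_n\Big]\le2\Pr\Big[\Big\|\sum_{k<n}(Z_k-Z_k')\Big\|>MB_n\Big]\le\frac12.
\]
So $n\Pr[\|Z_0\|>2MB_n]\Pr[\|Z_0'\|\le MB_n]\le\log2$, and \eqref{tail} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Assume \eqref{Lpsi}. We have $\omega_{f,n}\le\sum_{j=1}^n\theta^j\,\vartheta_f\circ T^{n-j}$. Put $b:=\theta^{-1/2}$ and $t:=2\log n$. If $\vartheta_f\circ T^{n-j}\le tb^j$ for all $j\le n$, then $\omega_{f,n}\le t/(b-1)$. Hence
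\[
\mu\Big(\omega_{f,n}>\frac{2\log n}{b-1}\Big)\le\sum_{j=1}^n\mu(\vartheta_f>tb^j)\le\frac C{\log b}\int_t^{tb^n}\psi(s)\,\frac{ds}s.
\]
For large $n$ we have $tb^n\le e^{n^2}=\exp(e^t)$. So the integral tends to $0$, by \eqref{Lpsi} at $t$ and at $e^t$. Thus \eqref{O} holds whenever $B_n/\log n\to\infty$, and Theorems \ref{T1} and \ref{T2} give all the positive assertions, for ergodic systems.

Necessity of \eqref{Lpsi} in a) and b) follows from Proposition \ref{Ptail} below, on multiplying its observable by a unit vector of $\F$. Necessity of the type condition is Proposition \ref{Ptype}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
We may assume $\beta<1$. Choose $\eta\in(0,1]$ with $\eta<\alpha$ and $1/\eta-\beta<1/\alpha$. As seen above, \eqref{IID} implies \eqref{tail}, so $\|f\|^\eta$ and $\vartheta^\eta$ are integrable. Since $\omega_{f,n}\le\sum_{j=1}^nj^{-\beta}\vartheta\circ T^{n-j}$, we get $\int\omega_{f,n}^\eta\,d\mu=O(n^{1-\beta\eta})=o(B_n^\eta)$. Hence Theorem \ref{T2} applies. The last assertion is Proposition \ref{Ppoly}.
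\end{proof}

\section{Three counterexamples}

All systems below are one-sided Bernoulli shifts on countable alphabets, with $\xi$ the partition by the first letter.

\head{Heavy tails of the Lipschitz constant.} When \eqref{Lpsi} fails, an observable can look far enough ahead to see a large value coming. We let it reverse the sign of that value in advance. This preserves the limit law of the sums, but produces pairs of nearby jumps.

\begin{proposition}[\textbf{The tail condition is necessary}]\label{Ptail}
Let $\alpha$ and $\psi$ be as in Theorem \ref{T3}, and suppose that \eqref{Lpsi} fails. Then there is a real observable $f$ over a Bernoulli shift, with $\mu(\vartheta_f>t)\le\psi(t)$ for $t\ge1$, such that $f$ is in the domain of attraction of a symmetric $\alpha$-stable $S$ and $n^{-1/\alpha}\bS_n(f)\Rightarrow S$, while \eqref{FSLT} fails for every choice of $(A_n,B_n)$.
\end{proposition}

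\begin{proof}
\textbf{(i)} Put $\Theta:=4e^4\theta^{-2}$ and $\pi_k:=\psi(\Theta^k)$. If $\Theta^m\le t<\Theta^{m+1}$, then
\[
\int_t^{e^t}\psi(s)\,\frac{ds}s\le\log\Theta\sum_{m\le k\le\Theta^{m+1}}\pi_k.
\]
For large $m$ this range of summation is covered by $[m,\exp\sqrt m]$ and $[m^3,\exp\sqrt{m^3}]$. So $\sum_{m\le k\le\exp\sqrt m}\pi_k$ does not tend to $0$. Since $\pi_k\to0$, we can find $\lambda>0$ and positive integers $m_i$ such that, with $M_i:=\lfloor\exp\sqrt{m_i}\rfloor$ and $I_i:=[m_i,M_i]$,
\[
m_{i+1}>M_i\vee4m_i\quad\text{and}\quad\sum_{k\in I_i}(\pi_k-\pi_{m_{i+1}})\ge\lambda.
\]
Take an integer variable $\tilde\ell\geq0$ with $\Pr[\tilde\ell\ge k]=\pi_k$ for $k\geq1$. Let $\ell:=\tilde\ell\wedge M_i$ if $m_i\le\tilde\ell<m_{i+1}$, and $\ell:=0$ if $\tilde\ell<m_1$. Then
\begin{equation}\label{cover}
\Pr[\ell\ge k]\le\pi_k\quad(k\geq1),\qquad\sum_{k\ge1}\Pr[\ell\in I_i,\ \ell\ge k]\ge\lambda.
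\end{equation}

Let $a$ be a symmetric integer variable with $\Pr[|a|\ge k]=k^{-\alpha}$, $k\ge1$. Let $\varphi$ be the continuous function which vanishes outside $\bigcup_i[m_i,4m_i]$, equals $1$ on $[2m_i,3m_i]$, and is affine on $[m_i,2m_i]$ and $[3m_i,4m_i]$. Attach a \emph{mark} $c$ to $a$ as follows. If $\log|a|\in[m_i,4m_i]$, then $c=i$ with conditional probability $\varphi(\log|a|)$. In all other cases $c=0$. Take $\ell$ independent of $(a,c)$. The letters of our shift are iid copies $(a_j,c_j,\ell_j)$ of $(a,c,\ell)$, which we extend to $j\in\mathbb Z$ for computations.

Say that $k$ \emph{covers $j$ at level $i$} if $\ell_k\in I_i$ and $k<j\le k+\ell_k$. Write $k\to j$ if, for some $i\geq1$, the index $k$ is the largest one which covers $j$ at level $i$, and $j$ is the only index in $(k,k+\ell_k]$ with mark $i$. Each $k$ has at most one such $j$, and each $j$ has at most one such $k$. Put $b_k:=a_j$ if $k\to j$, and $b_k:=0$ if there is no such $j$. Define
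\[
f:=a_0-2b_0.
\]
On a cylinder with $\ell_0=0$, $f$ is constant. On one with $\ell_0\in I_i$ it depends only on the letters $0,\dots,\ell_0$, and oscillates by at most $4e^{4m_i}$. There $\vartheta_f\le4e^{4\ell_0}\theta^{-\ell_0-1}\le\Theta^{\ell_0}$. By \eqref{cover}, $\mu(\vartheta_f>t)\le\psi(t)$ for $t\geq1$.

\textbf{(ii)} Given $a_0$ and $c_0=i$, the probability that $k\to0$ for some $k$ is a number $q_i\in[0,1]$ which does not depend on $a_0$. Let $\bar\varphi:=q_i\varphi$ on $[m_i,4m_i]$, and $\bar\varphi:=0$ elsewhere. By stationarity,
\[
\Pr[|b_0|>t]=\sum_{j\geq1}\Pr[-j\to0,\ |a_0|>t]=\E\big[1_{\{|a|>t\}}\bar\varphi(\log|a|)\big]=(\bar\varphi(\log t)+o(1))t^{-\alpha}.
\]
The last step holds because the Lipschitz constant of $\bar\varphi$ on $[u,\infty)$ tends to $0$ as $u\to\infty$. The variables $a_0$ and $b_0$ are independent and symmetric. For fixed $\eta>0$, both exceed $\eta t$ in modulus with probability $O(t^{-2\alpha})$ only. Their tails therefore add:
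\[
\mu(|f|>t)=(1+2^\alpha\bar\varphi(\log t)+o(1))\,t^{-\alpha}.
\]
This is regularly varying of index $-\alpha$. So $f$ is in the domain of attraction of every symmetric $\alpha$-stable law.

\textbf{(iii)} Let $\epsilon_j:=-1$ if $k\to j$ for some $k\ge0$, and $\epsilon_j:=1$ otherwise. Then
\[
\Big|\bS_n(f)-\sum_{j=0}^{n-1}\epsilon_ja_j\Big|\le2\sum_i\sum_{j=n}^{n+M_i}|a_j|1_{\{c_j=i\}}.
\]
The law of the right side does not depend on $n$. It is a.s.\ finite by Borel-Cantelli, since $\sum_iM_ie^{-\alpha m_i}<\infty$. The $\epsilon_j$ are functions of the marks and the $\ell_k$, and the signs of the $a_j$ are independent of $(|a_k|,c_k,\ell_k)_k$. Hence $\sum_{j<n}\epsilon_ja_j\overset d=\sum_{j<n}a_j$, and $n^{-1/\alpha}\bS_n(f)$ converges to a symmetric $\alpha$-stable $S$.

\textbf{(iv)} Let $t:=e^{2m_i}$ and $n:=\lceil t^\alpha\rceil$, so that $M_i=o(n)$ as $i\to\infty$. Call $j$ \emph{big} if $t\le|a_j|\le e^{3m_i}$. This has probability $\sim1/n$ and forces $c_j=i$. With probability tending to $1-e^{-1}$ there is a big $j\in[M_i,n)$. By \eqref{cover} and independence, the first such $j$ is covered at level $i$ with conditional probability at least $1-e^{-\lambda}$.

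The probability that some big $j\in[0,n)$ has another index $k$ within distance $M_i$ with $|a_k|\ge e^{m_i}$ is $O(M_ie^{-\alpha m_i})\to0$. The probability that some big $j\in[0,n)$ has $|b_j|>t/4$ is $O(\Pr[|b_0|>t/4])\to0$. So, with probability bounded away from $0$, there are $0\le k<j<n$ with $j-k\le M_i$, $k\to j$, and
\[
|f\circ T^k|=|a_k-2a_j|\ge t,\qquad|f\circ T^j|=|a_j-2b_j|\ge t/2.
\]
If \eqref{FSLT} held, then (iii) and convergence of types would give $B_n\sim Cn^{1/\alpha}$ and $A_n=O(B_n)$. On the above event $\sS^{[n]}$ would then have two jumps of size bounded below, at most $M_i/n\to0$ apart. This contradicts $\mathcal J_1$-tightness.
\end{proof}

\head{Spaces without type.} Here the obstruction comes from small values of $f$.

\begin{proposition}[\textbf{The type condition is necessary}]\label{Ptype}
Let $\alpha\in(0,2)$, and suppose that $\F$ has no type $p>\alpha$. Then there is an observable $f:X\to\F$ over a Bernoulli shift, with $\vartheta_f\le4$, which satisfies \eqref{IID} with a nondegenerate $\alpha$-stable limit, while $B_n^{-1}(\bS_n(f)-A_n')$ is not tight for any choice of $(A_n')$.
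\end{proposition}

\begin{proof}
\textbf{(i)} Necessarily $\alpha\ge1$. By the Maurey-Pisier theorem (\cite{MP}, see \cite[Chapter 9]{LT}), for every $N$ there are $e_1,\dots,e_N\in\F$ such that
\begin{equation}\label{la}
\|x\|_{\ell_\alpha}\le\Big\|\sum_jx_je_j\Big\|\le2\|x\|_{\ell_\alpha}\quad\text{for all }x\in\mathbb R^N.
\end{equation}
For $i\geq1$ choose $\delta_i\in(0,1/\alpha-1/2]$ with $\delta_i\to0$, and integers $M_i$ with $M_i^{\delta_i}\ge4^i$. Starting from $n_0:=1$ and $B(1):=1$, we choose integers $N_i$ inductively, and set $n_i:=2^iN_i$, $k_i:=n_i/M_i$,
\[
B(t):=B(n_{i-1})(t/n_{i-1})^{1/\alpha-\delta_i}\text{ on }[n_{i-1},n_i],\qquad\varepsilon_i:=2^{-i}N_i^{-1/\alpha}B(k_i).
\]
At stage $i$, the number $\varepsilon_i$ is proportional to $N_i^{-\delta_i}$ once $k_i\geq n_{i-1}$. So we can take $N_i$ large enough that
\[
k_i\ge n_{i-1},\qquad N_i^{1/\alpha}\ge iM_i,\qquad\varepsilon_iM_i\theta^{-M_i}\le2^{-i}.
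\]
The function $B$ is regularly varying of index $1/\alpha$. Also, $B(t)t^{-1/\alpha}$ is non-increasing and $B(t)t^{-1/2}$ is non-decreasing. Put $B_n:=B(n)$.

The letters are iid pairs $(a_r,w_r)$ with independent components. Here $a_r$ is a symmetric integer variable with $\Pr[|a_r|>B(t)]\sim1/t$. The variable $w_r$ takes each value $(i,j,\pm)$, $i\geq1$, $1\le j\le N_i$, with probability $1/(2n_i)$. Let $(e^{(i)}_j)_{j\le N_i}$ satisfy \eqref{la}. Put $h_i(w):=\pm e_j^{(i)}$ if $w=(i,j,\pm)$, and $h_i(w):=0$ otherwise. With a unit vector $e$, define
\[
g_i:=\varepsilon_i\sum_{r=0}^{M_i-1}h_i(w_r),\qquad f:=a_0e+\sum_ig_i.
\]
The function $g_i$ is $\xi_{M_i}$-measurable and bounded by $2\varepsilon_iM_i$. Hence $\vartheta_f\le\sum_i4\varepsilon_iM_i\theta^{-M_i}\le4$.

\textbf{(ii)} A sum of $n$ independent copies of $g_i$ has the form $\varepsilon_i\sum_j\eta_je_j^{(i)}$, where the $\eta_j$ are centered integer variables of variance $v:=n/k_i$. Thus $\E|\eta_j|^\alpha\le v\wedge v^{\alpha/2}$. By \eqref{la} and the monotonicity properties of $B$, the expected norm of this sum is at most
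\[
2\varepsilon_iN_i^{1/\alpha}(v^{1/\alpha}\wedge v^{1/2})=2^{1-i}B(k_i)(v^{1/\alpha}\wedge v^{1/2})\le2^{1-i}B_n.
\]
For fixed $i$ it is also $O(\sqrt n)=o(B_n)$. By dominated convergence, the iid sums of $\sum_ig_i$ are $o(B_n)$ in $L_1$. So $f$ satisfies \eqref{IID} with $A_n=0$ and the same limit as $a_0e$.

\textbf{(iii)} On the other hand,
\[
\Big\|\bS_{n_i}(g_i)-\varepsilon_iM_i\sum_{r<n_i}h_i(w_r)\Big\|\le4\varepsilon_iM_i^2.
\]
Each pair $(i,j)$ occurs exactly once among $w_0,\dots,w_{n_i-1}$ with probability $(1-1/n_i)^{n_i-1}\ge1/3$. So with probability at least $1/6$, this happens for at least $N_i/6$ values of $j$. On that event \eqref{la} gives, for large $i$,
\[
\|\bS_{n_i}(g_i)\|\ge\Big(\frac16-\frac4i\Big)\varepsilon_iM_iN_i^{1/\alpha}\ge\frac17\,2^{-i}M_i^{1-1/\alpha+\delta_i}B_{n_i}\ge\frac{2^i}7B_{n_i}.
\]
Reversing the sign of every $w_r$ with first entry $i$ preserves $\mu$, changes $g_i$ to $-g_i$, and fixes $f-g_i$. Hence $\mu(\|\bS_{n_i}(f)-A\|\ge2^iB_{n_i}/7)\ge1/12$ for every $A\in\F$.
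\end{proof}

\head{The critical polynomial modulus.} In the last example $\sup\omega_{f,n}=O(B_n)$. It thus also shows that, in Theorem \ref{T2}, condition \eqref{O} cannot be replaced by boundedness of $\omega_{f,n}/B_n$.

\begin{proposition}[\textbf{The exponent $1-1/\alpha$ is critical}]\label{Ppoly}
Let $\alpha\in(1,2)$ and $\beta:=1-1/\alpha$. There is a real observable over a Bernoulli shift, with $|f(x)-f(y)|\le Cs(x,y)^{-\beta}$ for $y\in\xi_1(x)$, which satisfies \eqref{IID} but not \eqref{SLT}, for $(A_n,B_n)=(0,n^{1/\alpha})$ and a symmetric $\alpha$-stable $S$.
\end{proposition}

\begin{proof}
The letters are $(a_r,w_r)$, with $a_r$ as in the proof of Proposition \ref{Ptail} and $w_r$ an independent fair sign. Put
\[
g_i:=2^{-i\beta}\operatorname{sgn}(w_0+\dots+w_{2^i-1}),\qquad g:=\sum_{i\ge0}g_i,\qquad f:=a_0+g,
\]
where $\operatorname{sgn}0=0$. We have $g_i(x)=g_i(y)$ if $2^i<s(x,y)$, which gives the modulus of continuity. As $g$ is bounded and centered, \eqref{IID} holds with the limit $S$ of $n^{-1/\alpha}\sum_{r<n}a_r$.

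The centered variables $g_i\circ T^k$ and $g_i\circ T^l$ are independent if $|k-l|\ge2^i$. Hence $\|\bS_n(g_i)\|_2\le2^{-i\beta}\min(n,\sqrt{2^{i+1}n})$. Since $0<\beta<1/2$, summing over $i$ shows that $V_n:=n^{-1/\alpha}\bS_n(g)$ is bounded in $L_2$.

Let $n=2^i$ and $W_n:=n^{-1/2}\sum_{r<2n}w_r$. Each $g_l\circ T^k$ is non-decreasing in each $w_r$, so $\int W_n\cdot g_l\circ T^k\,d\mu\ge0$. For $l=i$ and $k<n$ this integral equals $n^{-\beta-1/2}\,\E|w_0+\dots+w_{n-1}|\ge cn^{-\beta}$, with $c>0$. Therefore $\int V_nW_n\,d\mu\ge c$. The $W_n$ are bounded in $L_4$, so the products $V_nW_n$ are uniformly integrable, and $V_n$ does not tend to $0$ in measure.

Along a subsequence, then, $V_n\Rightarrow V$ with $\Pr[V\ne0]>0$, and $n^{-1/\alpha}\bS_n(f)\Rightarrow S+V$ with independent summands. The characteristic function of $S$ has no zeros, so this law differs from that of $S$.
\end{proof}

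\begin{thebibliography}{CFKM}
\bibitem[AD]{AD} J. Aaronson, M. Denker: \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps.} Stoch. Dyn. 1 (2001).
\bibitem[Al]{Al} D. Aldous: \emph{Stopping times and tightness.} Ann. Probab. 6 (1978).
\bibitem[BGT]{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels: \emph{Regular Variation.} Cambridge University Press, 1987.
\bibitem[CFKM]{CFKM} I. Chevyrev, P.K. Friz, A. Korepanov, I. Melbourne: \emph{Superdiffusive limits for deterministic fast-slow dynamical systems.} Probab. Theory Related Fields 178 (2020); arXiv:1907.04825.
\bibitem[EK]{EK} S.N. Ethier, T.G. Kurtz: \emph{Markov Processes: Characterization and Convergence.} Wiley, 1986.
\bibitem[G]{G} S. Gou\"ezel: \emph{Characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps.} Israel J. Math. 180 (2010); arXiv:0809.0656.
\bibitem[KPZ]{KPZ} D. Kocheim, F. P\"uhringer, R. Zweim\"uller: \emph{A functional stable limit theorem for Gibbs-Markov maps.} arXiv:1809.06538.
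\bibitem[LT]{LT} M. Ledoux, M. Talagrand: \emph{Probability in Banach Spaces.} Springer, 1991.
\bibitem[M]{M} M. Manstavi\v cius: \emph{$p$-variation of strong Markov processes.} Ann. Probab. 32 (2004).
\bibitem[MP]{MP} B. Maurey, G. Pisier: \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach.} Studia Math. 58 (1976).
\bibitem[P]{P} W. Philipp: \emph{Weak and $L^p$-invariance principles for sums of $B$-valued random variables.} Ann. Probab. 8 (1980).
\bibitem[S1]{S1} J.D. Samur: \emph{Convergence of sums of mixing triangular arrays of random vectors with stationary rows.} Ann. Probab. 12 (1984).
\bibitem[S2]{S2} J.D. Samur: \emph{On the invariance principle for stationary $\phi$-mixing triangular arrays with infinitely divisible limits.} Probab. Theory Related Fields 75 (1987).
\bibitem[T1]{T1} M. Tyran-Kami\'nska: \emph{Convergence to L\'evy stable processes under some weak dependence conditions.} Stochastic Process. Appl. 120 (2010); arXiv:0907.1185.
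\bibitem[T2]{T2} M. Tyran-Kami\'nska: \emph{Weak convergence to L\'evy stable processes in dynamical systems.} Stoch. Dyn. 10 (2010).
\bibitem[Z]{Z} R. Zweim\"uller: \emph{Mixing limit theorems for ergodic transformations.} J. Theoret. Probab. 20 (2007).
\end{thebibliography}
\end{document}
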